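\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\Ce}{\mathcal C}
\newcommand{\Cb}{\overline{\mathcal C}}
\newcommand{\IB}{I_{\mathcal B}}
\newcommand{\mB}{m_{\mathcal B}}
\newcommand{\mF}{m_{\mathcal F}}
\newcommand{\En}{\mathscr E}
\newcommand{\Vp}{\mathscr V}
\newcommand{\Ki}{\mathscr K}
\newcommand{\Bog}{\mathfrak B}
\newcommand{\Ma}{\mathrm{Ma}}
\newcommand{\lev}{\mathsf k}
\newcommand{\st}{\mathsf s}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{On the Terminal Motion of a Body with a Gas-Filled Cavity\\ for Data of Arbitrary Size}
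\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the inertial motion of the system formed by a rigid body and a viscous gas, with pressure $a\rho^\gamma$, that fills a cavity inside it. We prove that every finite-energy weak solution approaches the set of permanent rotations, whatever the size of its data. It converges to a single permanent rotation, at least at an algebraic rate, as soon as one of its limit states is free of vacuum. This is the case for every Lipschitz cavity and every distribution of mass if the Mach number does not exceed $\sqrt{2/(\gamma-1)}$. At higher Mach numbers the gas may split into pools separated by vacuum. For analytic cavities we show that the solution still converges whenever its axis of rotation does. For $\gamma\le2$ this gives convergence at any Mach number if the body is triaxial and heavy enough compared with the gas.
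\end{abstract}

\section{Introduction}

The dynamics of a rigid body that carries a viscous fluid in an interior cavity has been studied since the nineteenth century. In 1885 Zhukovsky \cite{Zh} predicted that, when no external force acts, friction eventually brings the fluid to relative rest and leaves the whole system rotating uniformly about a central axis of inertia. An account of the classical theory is given in \cite{MR}. For an incompressible Navier--Stokes liquid the prediction is now a theorem, valid for weak solutions of any finite energy and for any distribution of mass \cite{DGMZ,Ga}; see also \cite{MPS}.

Much less is known for a gas. Galdi, M\'acha and Ne\v casov\'a \cite[Theorem 4]{GMN} proved convergence to a permanent rotation under three restrictions. The data are smooth and small, the constant $a$ in the law $p=a\rho^\gamma$ exceeds an unspecified threshold, and the central moments of inertia of the system with uniformly distributed gas are distinct. They left the case of weak solutions as an open question, because their study of the $\Omega$-limit set needs continuous dependence on the data, and weak solutions are not known to become regular. In \cite{GMN2} they constructed weak solutions for large data, but determined the asymptotic behavior only for small smooth data, by weak-strong uniqueness. Large data are treated in \cite{GMNS} for a pendulum, whose axis is prescribed, provided that only one steady state has energy not exceeding the initial one.

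Multiplicity of steady states is an obstacle even for a gas in a fixed container under a given potential force. There weak solutions approach the set of static states \cite{FP,NS}, and they converge if mass and energy leave only finitely many candidates; see also \cite{BFN}. Erban \cite{Er} showed that a continuum of candidates may remain. Exponential rates have been obtained when the static density is unique and positive \cite{FZZ,PS,KPX,SX}. For a free body, continua arise in two ways. A symmetric body has a continuum of axes of rotation. Also, a fast rotation may split the gas into ``pools'' separated by vacuum, among which the mass can be shared in infinitely many ways.

The purpose of this paper is to determine the long time behavior of finite-energy weak solutions with data of any size, in the presence of such continua. We first prove that the $\Omega$-limit set always consists of permanent rotations and attracts the solution in the energy norm (Theorem \ref{th:omega}). We then show that it is a single point, approached at an algebraic or exponential rate, as soon as it contains one state without vacuum (Theorem \ref{th:novac}). Nothing is assumed here about the moments of inertia, and the cavity need only be Lipschitz. Vacuum is excluded by the explicit condition $\Ma^2\le 2/(\gamma-1)$, where the Mach number $\Ma$, defined in \eqref{mach}, depends on the data only through the mass and the angular momentum. For the strong solutions of \cite{GMN} it is excluded automatically, so that the main theorem of that paper holds with no hypothesis on $a$ or on the moments of inertia.

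When vacuum is present, we show that the flux of mass through it is bounded by a quantity that is integrable in time (Lemma \ref{lem:flux}). It follows, for analytic cavities and any number of pools, that the solution converges whenever its angular momentum converges in the frame of the body. This in turn holds under an explicit inequality that admits arbitrarily large Mach numbers (Theorem \ref{th:vac}). For a spherical cavity we obtain convergence at any Mach number for almost every inertia tensor of the body. We do not prove convergence to a single state in all cases; what remains open is stated in Remark \ref{rem:open}.

Several ingredients are borrowed. The amended potential is classical \cite{MR}. Passing to the limit in time translates of a weak solution follows \cite{FP,NS}, and the use of the curl to exclude precession comes from \cite[Lemma 8]{GMN}. Corrections of the energy by means of the Bogovskii operator appear in \cite{FZZ,PS}, and with the weight that we use in \cite{KPX}. Combining a corrected energy with the \L ojasiewicz inequality is the method of \cite{HJ}. To our knowledge, the estimate of the precession in Lemma \ref{lem:corr} and the analysis of the vacuum in Section \ref{sec:vac} are new.

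The plan is as follows. Section \ref{sec:form} contains the equations and the definition of weak solution. Steady states are studied in Section \ref{sec:steady}, and estimates valid for all times are derived in Section \ref{sec:est}. Section \ref{sec:long} deals with the long time behavior and ends with the main result, Theorem \ref{th:main}.

\section{Formulation of the Problem}\label{sec:form}

We use a frame attached to the body $\mathcal B$, with origin at its center of mass. The body has mass $\mB>0$ and inertia tensor $\IB$, with eigenvalues $0<A_1\le A_2\le A_3$. The cavity $\Ce\subset\mathbb R^3$ is a bounded Lipschitz domain. Let $\rho$ and $u$ be the density and velocity of the gas, $\omega\times x+\xi$ the velocity of the body, and $v:=u-\omega\times x-\xi$ the relative velocity. The equations of motion are \cite[Section 2]{GMN}
\begin{equation}\label{sys}
\begin{gathered}
\partial_t(\rho u)+\diver(\rho v\otimes u)+\rho\,\omega\times u+\nabla p(\rho)=\diver S(\nabla v),\\
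\partial_t\rho+\diver(\rho v)=0,\qquad v|_{\partial\Ce}=0,\\
\dot M+\omega\times M=0,\qquad M:=\IB\omega+\int_\Ce\rho\,x\times u,\qquad \mB\xi=-\int_\Ce\rho u .
\end{gathered}
\end{equation}
Here $p(\rho)=a\rho^\gamma$ with $a>0$, $\gamma>1$, and $S(\nabla v)=\mu(\nabla v+\nabla v^\top)+(\lambda-\frac23\mu)\mathbf 1\diver v$ with $\mu>0$, $\lambda\ge0$. With $P:=p/(\gamma-1)$, the total energy is
\[
\En:=\frac12\,\omega\cdot\IB\omega+\frac12\mB|\xi|^2+\int_\Ce\Big(\frac12\rho|u|^2+P(\rho)\Big).
\]

\begin{definition}\label{def:weak}
We call $(\rho,v,\omega,\xi)$ a \emph{(finite-energy) weak solution} if the following hold.
\begin{itemize}
\item[(i)] $0\le\rho\in C([0,\infty);L^1(\Ce))$ with $\int_\Ce\rho=\mF>0$, $v\in L^2(0,\infty;W^{1,2}_0(\Ce))$, $\En\in L^\infty(0,\infty)$, and
\begin{equation}\label{beta}
\rho\in L^\infty(0,\infty;L^\beta(\Ce))\quad\text{for some }\beta>3/2 .
\end{equation}
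\item[(ii)] Equations \eqref{sys} hold in the sense of distributions. Moreover, with $\rho$ and $v$ extended by zero,
\begin{equation}\label{ren}
\partial_tb(\rho)+\diver(b(\rho)v)+(\rho b'(\rho)-b(\rho))\diver v=0\quad\text{in }\mathcal D'((0,\infty)\times\mathbb R^3)
\end{equation}
for $b(s)=s$ and for every $b\in C^1([0,\infty))$ that is constant for large $s$.
\item[(iii)] $\dot\En+\int_\Ce S(\nabla v):\nabla v\le0$ in $\mathcal D'(0,\infty)$.
\end{itemize}
\end{definition}

\begin{remark}
For $\gamma>3/2$ condition \eqref{beta} follows from the bound on the energy, and Definition \ref{def:weak} is the usual one of \cite{FNP}. For such $\gamma$ and cavities of class $C^{2+\nu}$, solutions with arbitrary data of finite energy are constructed in \cite[Theorem 3.2]{GMN2} by the scheme of \cite{FNP}. The energy inequality is recorded there only from the initial time, whereas we use the differential form (iii). This form holds for the Galerkin approximations and passes to the limit as in \cite{FNP}, since at each step the energy converges in $\mathcal D'(0,\infty)$ and the dissipation is lower semicontinuous. Our proofs use only Definition \ref{def:weak}. The strong solutions of \cite[Theorem 2]{GMN} have bounded density and satisfy it for every $\gamma>1$.
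\end{remark}

For a weak solution $\omega$ and $\xi$ are bounded, $M$ is Lipschitz continuous, and $M_0:=|M(t)|$ is constant. Put $\bar\rho:=\mF/|\Ce|$, $d:=\operatorname{diam}(\Ce\cup\{0\})$ and
\begin{equation}\label{mach}
\Ma:=\frac{M_0\,d}{A_1\sqrt{p'(\bar\rho)}} .
\end{equation}
This is a bound for the speed of the gas in a permanent rotation, divided by the speed of sound at the mean density.

We close the section with notation and two known tools. Integrals with no indicated domain are over $\Ce$, $\|\cdot\|_s$ is the norm of $L^s(\Ce)$, and $\bar g$ is the mean of $g$. Positive constants $c,C$ may depend on the solution but not on time. Pointwise statements on $v,\omega,\xi,\En$, including limits, are understood outside a null set of times. We fix $q\in(3,\infty)$ with $1/q+1/\beta\le2/3$.

We write $\Bog[g]$ for the Bogovskii operator applied to $g-\bar g$. It is linear, maps functions in $C_0^\infty(\Ce)$ with zero mean to fields in $C_0^\infty(\Ce)$, and satisfies, for $1<s<\infty$,
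\begin{equation}\label{bog}
\diver\Bog[g]=g-\bar g,\qquad\|\Bog[g]\|_{W^{1,s}_0}\le C\|g\|_s,\qquad\|\Bog[g]\|_s\le C\|g\|_{(W^{1,s'}(\Ce))^*};
\end{equation}
see \cite[Theorem 10.11]{FN}. Taking $s<3/2$ in the last estimate gives $\|\Bog[g]\|_1\le C\|g\|_1$.

If $W$ is a real-analytic function on a real-analytic Riemannian manifold and $y_0$ is a critical point, the \L ojasiewicz inequality \cite{Lo} provides $\theta\in(0,\frac12]$ such that
\begin{equation}\label{loj}
|W(y)-W(y_0)|^{1-\theta}\le C|\nabla W(y)|\quad\text{for $y$ near $y_0$.}
\end{equation}
If the manifold is compact, the critical set has finitely many components \cite{Lo}, and by \eqref{loj} $W$ is constant on each of them.

\section{Steady-State Solutions}\label{sec:steady}

A \emph{state} is a pair $(\rho,M)\in L^\gamma(\Ce)\times\mathbb R^3$ with $\rho\ge0$ and $\int\rho=\mF$. For velocity fields $Z,Z'$ on $\mathcal B\cup\Ce$ that equal $\omega_Z\times x+\xi_Z$ and $\omega_{Z'}\times x+\xi_{Z'}$ on $\mathcal B$, let
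\[
\langle Z,Z'\rangle_\rho:=\omega_Z\cdot\IB\omega_{Z'}+\mB\,\xi_Z\cdot\xi_{Z'}+\int\rho\,Z\cdot Z',\qquad|Z|_\rho^2:=\langle Z,Z\rangle_\rho .
\]
We call $Z$ \emph{rigid} if $Z=\omega_Z\times x+\xi_Z$ on $\Ce$ as well. On rigid fields $|Z|_\rho$ is equivalent to $|\omega_Z|+|\xi_Z|$, uniformly in $\rho$.

The center of mass of the system is $x_G:=(\mB+\mF)^{-1}\int\rho x$. It lies in the convex hull of $\Ce\cup\{0\}$, so $|x-x_G|\le d$ on $\Ce$. The central inertia tensor $I(\rho)$ is the symmetric tensor given by
\begin{equation}\label{inertia}
n\cdot I(\rho)n=|n\times(x-x_G)|_\rho^2=\min_{\xi'\in\mathbb R^3}|n\times x+\xi'|_\rho^2,\qquad\text{so that}\quad\IB\le I(\rho)\le\IB+\mF d^2\mathbf 1 .
\end{equation}
With each state we associate
\[
\varpi:=I(\rho)^{-1}M,\qquad U:=\varpi\times(x-x_G),\qquad F:=\tfrac12|U|^2,\qquad\lev:=F-P'(\rho).
\]
Thus $U$ is the rigid motion with zero linear momentum and angular momentum $M$, and $\nabla F=-\varpi\times U$ is the centrifugal force. The field $U$ is the only rigid field such that
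\begin{equation}\label{locked}
\langle U,Z\rangle_\rho=M\cdot\omega_Z\quad\text{for all rigid }Z .
\end{equation}
The amended potential and the relative internal energy are
\[
\Vp(\rho,M):=\frac12|U|_\rho^2+\int P(\rho),\qquad H(\rho|\rho_1):=\int\big[P(\rho)-P(\rho_1)-P'(\rho_1)(\rho-\rho_1)\big].
\]
An index attached to a state is inherited by all associated quantities.

\begin{lemma}\label{lem:id}
For any two states,
\begin{equation}\label{id}
\Vp(\rho,M)-\Vp(\rho_1,M_1)=(M-M_1)\cdot\varpi_1+\frac12|U-U_1|_\rho^2+H(\rho|\rho_1)-\int\lev_1(\rho-\rho_1).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{locked},
\[
\tfrac12|U|_\rho^2=M\cdot\varpi_1-\tfrac12|U_1|_\rho^2+\tfrac12|U-U_1|_\rho^2,\qquad\tfrac12|U_1|^2_{\rho_1}=M_1\cdot\varpi_1-\tfrac12|U_1|_{\rho_1}^2 .
\]
Subtract, and use $\frac12|U_1|_\rho^2-\frac12|U_1|_{\rho_1}^2=\int F_1(\rho-\rho_1)$.
\end{proof}

A state is \emph{steady} if $\rho$ is bounded and
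\begin{equation}\label{steady}
M\times\varpi=0,\qquad\nabla p(\rho)=\rho\nabla F\quad\text{in }\Ce .
\end{equation}
These are the time-independent solutions of \eqref{sys} with $v=0$ and $u=U$, that is, the permanent rotations. For a steady state $p(\rho)$ is Lipschitz, so $\rho\in C(\Cb)$. The components of $\{x\in\Cb:\rho(x)>0\}$ will be called \emph{pools}. The state is \emph{free of vacuum} if $\min_{\Cb}\rho>0$.

\begin{proposition}\label{prop:pools}
Let $(\rho,M)$ be steady, with $|M|=M_0$. On each pool $\lev$ equals a constant $k$, the \emph{level} of the pool, and the pool is a component of $\{x\in\Cb:F(x)>k\}$. If $\Ma^2\le2/(\gamma-1)$, the state is free of vacuum.
\end{proposition}
\begin{proof}
By \eqref{steady}, $\lev$ is locally constant where $\rho>0$. Hence $P'(\rho)=F-k$ on a pool. The pool is connected and relatively open in $\Cb$, with $F>k$ in it and $F=k$ on its relative boundary. This proves the first assertion. If $\rho$ vanishes somewhere, every pool has a relative boundary point, so every level is nonnegative. Then
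\[
\frac{p'(\bar\rho)}{\gamma-1}=P'(\bar\rho)<\max P'(\rho)\le\max F\le\frac{M_0^2d^2}{2A_1^2},
\]
which means $\Ma^2>2/(\gamma-1)$.
\end{proof}

Near a steady state free of vacuum, the density can be eliminated in favor of $M$.

\begin{lemma}\label{lem:branch}
Let $(\rho_*,M_*)$ be steady and free of vacuum. For $M$ near $M_*$ there are states $(\rho_M,M)$, with $\rho_{M_*}=\rho_*$, such that $\lev_M$ is constant in $x$ and $\rho_M(x)$ is positive and real-analytic in $(M,x)$ up to $\partial\Ce$. The function $W(M):=\Vp(\rho_M,M)$ is real-analytic, and $\nabla W(M)=\varpi_M$.
\end{lemma}
\begin{proof}
Let $P^*$ be the Legendre transform of $P$. It is analytic on $(0,\infty)$, with $(P^*)'=(P')^{-1}$. For rigid $V$ and real $k$ put
\[
\mathcal G(V,k):=\frac12\,\omega_V\cdot\IB\omega_V+\frac12\mB|\xi_V|^2+\int P^*\big(\tfrac12|V|^2-k\big)+k\,\mF .
\]
If $k_*$ is the level of $\rho_*$, then $F_*-k_*>0$ on $\Cb$, so $\mathcal G$ is analytic near $(U_*,k_*)$. With $r:=(P^*)'(\frac12|V|^2-k)$, its first and second differentials in the direction $(Z,l)$ are
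\[
\langle V,Z\rangle_r+l\Big(\mF-\int r\Big)\qquad\text{and}\qquad|Z|_r^2+\int(P^*)''\big(\tfrac12|V|^2-k\big)\,(V\cdot Z-l)^2 .
\]
The second is positive definite. By the analytic inverse function theorem there is an analytic map $M\mapsto(V,k)$, equal to $(U_*,k_*)$ at $M_*$, along which the first differential is $M\cdot\omega_Z$. Set $\rho_M:=r$. Then $\int\rho_M=\mF$, $V=U_M$ by \eqref{locked}, and $\lev_M=k$. Finally, \eqref{id} gives $W(M')-W(M)=(M'-M)\cdot\varpi_M+O(|M'-M|^2)$.
\end{proof}

In a spherical cavity the gas cannot split, and continua of steady states are exceptional.

\begin{proposition}\label{prop:ball}
Let $\Ce$ be a ball with arbitrary center, and fix $\mB,\mF,a,\gamma$ and $M_0>0$. For almost every positive definite $\IB$, there are at most countably many steady states with $|M|=M_0$.
\end{proposition}
\begin{proof}
The sets $\{x\in\Cb:F>k\}$ are connected, as one sees by projecting along $\varpi$. So a steady state has one pool, and $\lev=\min(F,k)$. Consider two steady states, possibly belonging to different tensors $\IB$. For each of them put $y:=M-\IB\varpi$. By \eqref{locked} with $Z=U_1-U_2$,
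\[
(y_1-y_2)\cdot(\varpi_1-\varpi_2)=\mB|\xi_Z|^2+\frac12\int(\rho_1+\rho_2)|Z|^2+\int(\rho_1-\rho_2)(F_1-F_2).
\]
Now $\int\lev_1(\rho_1-\rho_2)\ge0$, because $\lev_1\le k_1$ with equality where $\rho_1>0$. The same holds with the indices exchanged. Therefore
\[
(y_1-y_2)\cdot(\varpi_1-\varpi_2)\ge\int(\rho_1-\rho_2)\big(P'(\rho_1)-P'(\rho_2)\big)\ge0 .
\]
Thus $\varpi$ determines $\rho$. Moreover, on the closure of the set of all pairs $(\varpi,y)$, the pair is a Lipschitz function of $\varpi+y\in\mathbb R^3$ (Minty's parametrization).

A steady state with $|M|=M_0$ satisfies $\IB\varpi+y=M_0\varpi/|\varpi|$. Fix $i$ and the three independent entries of $\IB$ outside its $i$-th row and column. Where the $i$-th component of $\varpi$ is not zero, this equation expresses the $i$-th row as a locally Lipschitz function of $\varpi+y$. By the area formula, almost every row has finitely many preimages in each set of a countable compact exhaustion of the domain of this function. Fubini's theorem, applied for $i=1,2,3$, completes the proof.
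\end{proof}

\section{Global estimates for weak solutions}\label{sec:est}

From now on a weak solution is fixed, and $\varpi,U,F$ refer to the state $\st(t):=(\rho(t),M(t))$. Put $D:=\|\nabla v\|_2^2\in L^1(0,\infty)$. Since $\int S(\nabla v):\nabla v\ge\mu D$, we have $\dot\En\le-\mu D$, and $\En$ decreases to a limit $\En_\infty$.

\subsection{Balance of momentum}

By \eqref{sys}, $\langle u,Z\rangle_\rho=M\cdot\omega_Z$ for rigid $Z$. Hence $U$ is the orthogonal projection of $u$ on the rigid fields. With $w:=u-U$ and $\Ki:=\frac12|w|_\rho^2$ we get
\begin{equation}\label{split}
\En=\Vp(\rho,M)+\Ki,\qquad\int\rho|v|^2=2\Ki+|w-v|_\rho^2 ,
\end{equation}
because $w-v$ is rigid. This field coincides with $w$ on $\mathcal B$, so $|w-v|_\rho^2\le C\Ki$. Using \eqref{beta} and the Sobolev inequality, we obtain
\begin{equation}\label{kin}
|w-v|_\rho^2\le\int\rho|v|^2\le C\Ki\le C\min(1,D),\qquad\|w\|_6+\|\rho w\|_{6/5}\le C\sqrt D .
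\end{equation}
In particular $|\omega-\varpi|\le C\sqrt{\Ki}$.

The precession is measured by the vector $e$, and the force felt by the gas is $f$, where
\[
e:=I(\rho)^{-1}(M\times\varpi),\qquad f:=\nabla F-e\times(x-x_G).
\]
Both are bounded, and both depend smoothly on $M$ and on the moments of $\rho$ of order at most two. By the continuity equation these moments are Lipschitz in time, with derivatives bounded by $C\|\rho v\|_1\le C\sqrt D$. Consequently
\begin{equation}\label{dots}
\dot M=I(\rho)e+O(\sqrt D),\qquad\partial_tU=e\times(x-x_G)+O(\sqrt D),\qquad|\dot e|\le C(|e|+\sqrt D).
\end{equation}

We call a field $\varphi$ \emph{admissible} on a bounded time interval if $\varphi\in L^\infty(W_0^{1,q})$, $\partial_t\varphi\in L^2(L^6)$ and $\diver\varphi$ is bounded. We set
\[
\Lambda[\varphi]:=\int\big(p(\rho)\diver\varphi+\rho f\cdot\varphi\big).
\]

\begin{lemma}\label{lem:test}
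If $\varphi$ is admissible, then $\int\rho w\cdot\varphi$ agrees almost everywhere with an absolutely continuous function of time, and
\begin{equation}\label{test}
\Big|\frac d{dt}\int\rho w\cdot\varphi-\Lambda[\varphi]\Big|\le C\sqrt D\,\big(\|\nabla\varphi\|_2+\|\partial_t\varphi\|_6\big)+CD\,\|\nabla\varphi\|_q .
\end{equation}
\end{lemma}
\begin{proof}
Let first $\varphi$ be smooth with compact support. Test the momentum equation with $\varphi$ and the continuity equation with $U\cdot\varphi$, and subtract. The result is
\begin{equation}\label{weq}
\frac d{dt}\int\rho w\cdot\varphi=\Lambda[\varphi]+\int\big[\rho w\cdot\partial_t\varphi+\rho w\cdot(v\cdot\nabla\varphi)-S(\nabla v):\nabla\varphi-\rho z\cdot\varphi\big],
\end{equation}
where
\[
z:=(\omega\times u-\varpi\times U)+\varpi\times v+\big(\partial_tU-e\times(x-x_G)\big).
\]
By \eqref{kin} and \eqref{dots}, $\|\rho z\|_{6/5}\le C\|z\|_6\le C\sqrt D$. By the choice of $q$, $\|\rho|v||w|\|_{q'}\le CD$. This gives \eqref{test}.

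A field in $W_0^{1,q}$ with bounded divergence $g$ is the sum of $\Bog[g]$ and a solenoidal field. Smooth solenoidal fields of compact support are dense among the latter \cite[Section III.4]{GaB}. Hence such a field is a limit in $W^{1,q}$ of fields in $C_0^\infty(\Ce)$ with uniformly bounded divergences. By this fact and mollification in time, \eqref{weq} extends to admissible fields. The pressure term passes to the limit by dominated convergence.
\end{proof}

Let $b$ be a bounded function as in \eqref{ren} and $\zeta\in C^1(\Cb)$. Since $W^{1,6/5}\subset L^2$, \eqref{ren} and \eqref{bog} show that $\Bog[\zeta b(\rho)]$ is admissible, with
\begin{equation}\label{dtb}
\|\partial_t\Bog[\zeta b(\rho)]\|_6\le C_b\|\zeta\|_{C^1}\sqrt D .
\end{equation}

\subsection{Large values of the density}

\begin{lemma}\label{lem:high}
There is $\rho^\sharp\ge1$ such that
\[
Y:=D+\int_{\{\rho>\rho^\sharp\}}p(\rho)\ \in L^1(0,\infty).
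\]
\end{lemma}
\begin{proof}
Take a smooth $b$ with $0\le b\le1$, $b=0$ on $[0,\rho^\sharp/2]$ and $b=1$ on $[\rho^\sharp,\infty)$. Put $y:=\int p(\rho)b(\rho)$ and $\varphi:=\Bog[b(\rho)]$. With constants independent of $\rho^\sharp$,
\[
\|\varphi\|_1\le C\int b(\rho)\le C(\rho^\sharp)^{-\gamma}y,\qquad\|\varphi\|_\infty+\|\nabla\varphi\|_q\le C,\qquad\|\nabla\varphi\|_2\le C\sqrt y ,
\]
and therefore
\[
\int\rho|\varphi|\le\rho^\sharp\|\varphi\|_1+\|\varphi\|_\infty\int\rho\,b(\rho)\le C(\rho^\sharp)^{1-\gamma}y .
\]
So, if $\rho^\sharp$ is large enough,
\[
\Lambda[\varphi]=y-\overline{b(\rho)}\int p(\rho)+\int\rho f\cdot\varphi\ge\frac y2 .
\]
By \eqref{test}, \eqref{dtb} and Young's inequality, $y/4\le\frac d{dt}\int\rho w\cdot\varphi+CD$. Since $\int\rho w\cdot\varphi$ is bounded, $y$ is integrable.
\end{proof}

We fix a smooth nondecreasing truncation $T$ with $T(s)\le s$, equal to $s$ on $[0,3\rho^\sharp]$ and constant for large $s$. The letter $J$ always denotes a time interval of length one, and
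\[
\delta_J:=\Big(\int_JY\,dt\Big)^{1/2}.
\]
We also fix $0\le\eta\in C_0^\infty(0,1)$ with integral one, and use the same letter for its translate to $J$. Multiplying \eqref{weq} by $\eta$ and integrating, we get for admissible $\varphi$
\begin{equation}\label{avg}
\Big|\int_J\eta\,\Lambda[\varphi]\,dt\Big|\le C\delta_J\big(\|\nabla\varphi\|_{L^\infty(J;L^2)}+\|\partial_t\varphi\|_{L^2(J;L^6)}\big)+C\delta_J^2\,\|\nabla\varphi\|_{L^\infty(J;L^q)} .
\end{equation}

\section{Long time behavior of weak solutions}\label{sec:long}

\subsection{The $\Omega$-limit set}

Let $\Omega$ be the set of limits of $\st(t_n)$ in $L^\gamma(\Ce)\times\mathbb R^3$ along sequences $t_n\to\infty$.

\begin{theorem}\label{th:omega}
The set $\Omega$ is nonempty, compact and connected. Each of its elements is a steady state $(\rho_*,M_*)$ with $|M_*|=M_0$, $\rho_*\le\rho^\sharp$ and $\Vp(\rho_*,M_*)=\En_\infty$. As $t\to\infty$,
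\[
\dist(\st(t),\Omega)\to0,\qquad\Ki(t)\to0,\qquad\|\sqrt\rho\,v(t)\|_2\to0 .
\]
\end{theorem}
\begin{proof}
Let $t_n\to\infty$, and denote by an index $n$ the translates by $t_n$, regarded on $J=(0,1)$. Along a subsequence, $\rho(t_n)\rightharpoonup\rho_*$ in $L^\gamma$ and $M_n\to M_\infty$ uniformly on $J$. Since $\int_JD_n\to0$, the continuity equation shows that $\rho_n(t)\rightharpoonup\rho_*$ for every $t\in J$, with uniform convergence of the moments. So $e_n$ and $f_n$ converge uniformly to the quantities $e_\infty(t)$ and $f_\infty(t)$ associated with $(\rho_*,M_\infty(t))$. By Lemma \ref{lem:high}, $\rho_*\le\rho^\sharp$ and $\rho_n-T(\rho_n)\to0$ in $L^\gamma(J\times\Ce)$.

\emph{Strong convergence on $J$.} The fields $\varphi_n:=\Bog[T(\rho_n)-\rho_*]$ tend weakly to zero and are bounded in $L^\infty(J;W^{1,q})\cap W^{1,2}(J;L^6)$. Since $q>3$, they tend to zero uniformly. The mean of $T(\rho_n)-\rho_*$ tends to zero in $L^1(J)$. Hence \eqref{avg} gives $\int_J\eta\int p(\rho_n)(T(\rho_n)-\rho_*)\to0$. By weak convergence the same is true with $p(\rho_*)$ in place of $p(\rho_n)$. Since
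\[
\big(p(\rho_n)-p(\rho_*)\big)\big(T(\rho_n)-\rho_*\big)\ge a\,|T(\rho_n)-\rho_*|^{\gamma+1},
\]
we conclude that $\int_J\eta\|\rho_n-\rho_*\|_\gamma^\gamma\to0$. The argument applies to any nonnegative $\eta\in C_0^\infty(J)$.

\emph{The limit is steady.} Passing to the limit in \eqref{weq} with smooth test fields, we find $\nabla p(\rho_*)=\rho_*f_\infty(t)$ for all $t\in J$. Thus $\rho_*$ is continuous, and $f_\infty(t)=\nabla P'(\rho_*)$ on the nonempty open set where $\rho_*>0$. As $\curl f_\infty=-2e_\infty$, it follows that $e_\infty\equiv0$. By \eqref{dots}, $M_\infty$ is a constant $M_*$, and $(\rho_*,M_*)$ satisfies \eqref{steady}.

\emph{Convergence of the energy.} By \eqref{split}, \eqref{kin} and the first step,
\[
\En_\infty=\lim_{n\to\infty}\int_J\eta\,\En_n=\Vp(\rho_*,M_*).
\]
By Fatou's lemma and the continuity of $\st$ in $L^1\times\mathbb R^3$, we have $\Vp(\st(t))\le\En(t-)$ for every $t>0$. Hence $\limsup\|\rho(t_n)\|_\gamma\le\|\rho_*\|_\gamma$, and $\rho(t_n)\to\rho_*$ strongly in $L^\gamma$.

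We have shown that every sequence $\st(t_n)$ has a subsequence converging to a steady state of energy $\En_\infty$. So $\Omega$ is nonempty and compact, it attracts $\st(t)$, and $\Vp(\st(t))\to\En_\infty$. By \eqref{split} and \eqref{kin}, $\Ki$ and $\|\sqrt\rho\,v\|_2$ tend to zero. Finally, $\Omega$ is connected in $L^1\times\mathbb R^3$ as the limit set of a continuous precompact curve, and the two topologies agree on the compact set $\Omega$.
\end{proof}

\subsection{Limit states without vacuum}

In this subsection we suppose that some $(\rho_*,M_*)\in\Omega$ is free of vacuum. At times when $M$ is close to $M_*$ we use Lemma \ref{lem:branch} and write
\[
r:=\rho_{M(t)},\qquad H:=H(\rho|r).
\]
We may assume $c\le r\le\frac32\rho^\sharp$. The integrand of $H$ is then comparable to $(\rho-r)^2$ where $\rho\le3\rho^\sharp$, and to $\rho^\gamma$ elsewhere. Since $H$ is bounded,
\begin{equation}\label{Hb}
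\begin{gathered}
\|\rho-r\|_1+\|p(\rho)-p(r)\|_1+\|T(\rho)-r\|_2\le C\sqrt H,\\
\|\rho-T(\rho)\|_1+\|T(\rho)-r\|_q^q\le CH,\qquad\int\frac{p(\rho)-p(r)}r\,\big(T(\rho)-r\big)\ge cH .
\end{gathered}
\end{equation}
Put $Z:=U-U_M$. By \eqref{locked}, $\langle U,Z\rangle_\rho=\langle U_M,Z\rangle_r$, that is, $|Z|_\rho^2=-\int(\rho-r)U_M\cdot Z$. As $F-F_M=U_M\cdot Z+\frac12|Z|^2$, we deduce
\begin{equation}\label{Zb}
|Z|_\rho\le C\sqrt H,\qquad\int(F-F_M)(\rho-r)\le CH^{3/2}.
\end{equation}
Since $\lev_M$ is constant and $\En_\infty=W(M_*)$, \eqref{id} and \eqref{split} give
\begin{equation}\label{Edec}
\En-\En_\infty=W(M)-W(M_*)+\Ki+H+\tfrac12|Z|_\rho^2 .
\end{equation}
Moreover, by \eqref{Zb} and $M_*\times\varpi_*=0$,
\begin{equation}\label{eb}
|M\times\varpi_M|\le C(|e|+\sqrt H),\qquad|e|\le C(|M-M_*|+\sqrt H).
\end{equation}

The next lemma shows that the dissipation controls both $H$ and the precession.

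\begin{lemma}\label{lem:corr}
There are $\eps,t_0>0$ with the following property. On every interval in $(t_0,\infty)$ on which $|M-M_*|<\eps$ there is a locally absolutely continuous function $\Phi$ such that
\begin{equation}\label{corr}
\dot\Phi\ge c\,(H+|e|^2)-CD,\qquad|\Phi|\le C\sqrt{\Ki}\,(\sqrt H+|e|),
\end{equation}
with constants independent of the interval.
\end{lemma}
\begin{proof}
By \eqref{Edec} and \eqref{eb}, $H$ and $|e|$ are as small as we wish if $\eps$ is small and $t_0$ is large.

Let $\psi$ be admissible. From $\nabla p(r)=r\nabla F_M$ we obtain
\[
\int\Big(p(\rho)\diver\frac\psi r+\rho\nabla F_M\cdot\frac\psi r\Big)=\int\frac{p(\rho)-p(r)}r\diver\psi-\int\frac{p(\rho)-p(r)-p'(r)(\rho-r)}{r^2}\,\nabla r\cdot\psi .
\]
The last integral is $O(H\|\psi\|_\infty)$, because $p=(\gamma-1)P$. In the remaining terms of $\Lambda[\psi/r]$ we replace $\rho/r$ by $1$ and estimate the error by \eqref{Hb} and \eqref{Zb}. This yields
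\begin{equation}\label{Lam}
\Lambda\Big[\frac\psi r\Big]=\int\Big(\frac{p(\rho)-p(r)}r-(F-F_M)\Big)\diver\psi-\int\big(e\times(x-x_G)\big)\cdot\psi+O\big((H+|e|^2)\|\psi\|_\infty\big).
\end{equation}

First take $\psi_1:=\Bog[T(\rho)-r]$. By \eqref{Hb}, $\|\nabla\psi_1\|_2\le C\sqrt H$ and $\|\psi_1\|_\infty\le CH^{1/q}$. The mean of $T(\rho)-r$ is $O(H)$, and $\|\diver\psi_1-(\rho-r)\|_1\le CH$. So \eqref{Hb}, \eqref{Zb} and \eqref{Lam} give
\[
\Lambda[\psi_1/r]\ge cH-CH^{3/2}-C|e|\sqrt H-CH^{1/q}(H+|e|^2)\ge\frac c2H-C_0|e|^2 .
\]
Next fix $\zeta\in C_0^\infty(\Ce)$ with $\int\zeta=\frac12$, and take $\psi_2:=-\curl(\zeta e)$. This field is solenoidal, and $\curl(e\times x)=2e$. Hence
\[
\Lambda[\psi_2/r]=|e|^2+O\big(|e|(H+|e|^2)\big).
\]
Thus $\varphi:=(\psi_1+(C_0+1)\psi_2)/r$ satisfies $\Lambda[\varphi]\ge c(H+|e|^2)$. By \eqref{dots} and \eqref{dtb} it is admissible, with
\[
\|\nabla\varphi\|_2\le C(\sqrt H+|e|),\qquad\|\partial_t\varphi\|_6\le C(\sqrt D+|e|),\qquad\|\nabla\varphi\|_q\le C .
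\]
Set $\Phi:=\int\rho w\cdot\varphi$. The first inequality in \eqref{corr} follows from \eqref{test} and Young's inequality, and the second from $\int\rho|\varphi|^2\le C\|\nabla\varphi\|_2^2$.
\end{proof}

\begin{theorem}\label{th:novac}
If some $(\rho_*,M_*)\in\Omega$ is free of vacuum, then $\Omega=\{(\rho_*,M_*)\}$. Moreover, for some $\theta\in(0,\frac12]$ and all large $t$,
\begin{equation}\label{rate}
\|\rho-\rho_*\|_1+\|\sqrt\rho\,v\|_2+|\omega-\varpi_*|+|\xi-\xi_{U_*}|\le
\begin{cases}C\,t^{-\theta/(1-2\theta)},&\theta<\frac12,\\ C\exp(-ct),&\theta=\frac12.\end{cases}
\end{equation}
One can take $\theta=\frac12$ if $M_0=0$, or if $M_*$ is a nondegenerate critical point of $W$ on the sphere $|M|=M_0$.
\end{theorem}
\begin{proof}
If $M_0>0$, the gradient of $W$ along the sphere has length $|M\times\varpi_M|/M_0$. By \eqref{loj} and \eqref{eb}, after decreasing $\eps$,
\begin{equation}\label{lojW}
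|W(M)-W(M_*)|^{1-\theta}\le C(|e|+\sqrt H).
\end{equation}
At a nondegenerate critical point this holds with $\theta=\frac12$, and for $M_0=0$ it is trivial.

On an interval as in Lemma \ref{lem:corr} put
\[
N^2:=D+H+|e|^2,\qquad L:=\En-\En_\infty-\eps_1\Phi .
\]
For small $\eps_1>0$ we have $\dot L\le-cN^2$ in the sense of distributions. By \eqref{kin}, \eqref{Zb}, \eqref{Edec} and \eqref{corr},
\[
|L|\le|W(M)-W(M_*)|+C\min(1,N^2),
\]
so \eqref{lojW} gives $|L|^{1-\theta}\le CN$. The function $\operatorname{sgn}(L)|L|^\theta$ is nonincreasing. Almost everywhere on $\{L\ne0\}$ its derivative is at most $-c|L|^{\theta-1}N^2\le-cN$. Almost everywhere on $\{L=0\}$ the derivative of $L$ vanishes, and so does $N$. Since $|\dot M|\le CN$ by \eqref{dots}, we get for $s<t$ in the interval
\begin{equation}\label{length}
|M(t)-M(s)|\le C\int_s^tN\le C\sup_{(s,t)}|L|^\theta .
\end{equation}

Now $|L|\le\En-\En_\infty+C\sqrt\Ki$, and the right side tends to zero by Theorem \ref{th:omega}. Choose $s>t_0$ with $|M(s)-M_*|<\eps/3$, so large that the right side of \eqref{length} is less than $\eps/3$ for every possible $t$. Then $|M-M_*|$ cannot reach $\eps$ after time $s$. So \eqref{length} holds for all large times and $M(t)$ converges, necessarily to $M_*$. By \eqref{Edec}, $H\to0$, and hence $\rho(t)\to\rho_*$.

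It remains to prove the rate. The function $L$ decreases to zero and satisfies $\dot L\le-cL^{2-2\theta}$. Thus $L^\theta$ is bounded by the right side of \eqref{rate}, and $|M-M_*|\le CL^\theta$ by \eqref{length}. On the sphere, $|W(M)-W(M_*)|\le C|M-M_*|^2$. So \eqref{Edec}, \eqref{eb} and \eqref{corr} give
\[
\Ki+H\le L+C\eps_1(\Ki+H)+C|M-M_*|^2 .
\]
If $\eps_1$ was chosen small enough, $\Ki+H\le CL^{2\theta}$. Together with \eqref{kin} and \eqref{Hb}, this proves \eqref{rate}.
\end{proof}

\subsection{Limit states with vacuum}\label{sec:vac}

In this subsection $\partial\Ce$ is real-analytic and $M_0>0$. We fix any $\st_*=(\rho_*,M_*)\in\Omega$ and put
\[
\Delta(t):=\|\rho(t)-\rho_*\|_1+|M(t)-M_*| .
\]
An interval $J$ is \emph{$\eps$-close} if $\Delta\le\eps$ on $J$ and $\delta_J\le\eps$. On such an interval $|f-\nabla F_*|\le C\eps$. A point $x_0\in\Cb$ is \emph{regular} if $\rho_*$ vanishes near $x_0$, $\nabla F_*(x_0)\ne0$, and $x_0$ is not a critical point of $F_*|_{\partial\Ce}$.

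The obvious bound for the mass that passes near a regular point during $J$ is $C\delta_J$, which need not be summable in time. Our aim is to improve it to $C\delta_J^2$. We begin with the pressure.

\begin{lemma}\label{lem:ball}
For every regular $x_0\in\Ce$ there are a ball $B\subset\Ce$ centered at $x_0$ and $\eps,C>0$ such that $\int_J\int_Bp(\rho)\le C\delta_J$ for every $\eps$-close $J$.
\end{lemma}
\begin{proof}
Write $\delta=\delta_J$ and $B_\sigma=B_\sigma(x_0)$. For small $R,\eps\le\frac12$ we have $B_R\Subset\Ce$, $\rho_*=0$ on $B_R$, and $f\cdot n\ge c$ on $J\times B_R$ for a fixed unit vector $n$. For $\sigma\le R$ put $m(\sigma):=\sup_J\int_{B_\sigma}\rho$. Then
\begin{equation}\label{pm}
m(\sigma)\le\eps,\qquad\int_J\int_{B_\sigma}p(\rho)\le Cm(\sigma)+\delta^2 .
\end{equation}

Let $\sigma<\sigma'\le R$, $h:=\sigma'-\sigma$ and $X:=m(\sigma')+\delta\le1$. Take $\zeta\in C_0^\infty(B_{\sigma'})$ with $0\le\zeta\le1$, $\zeta=1$ on $B_\sigma$ and $|\nabla\zeta|\le C/h$. By the continuity equation, the oscillation of $\int\rho\zeta^3$ on $J$ is at most $C\delta/h$. Using \eqref{avg} with $\varphi=\zeta^3n$, we therefore get
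\begin{equation}\label{step1}
m(\sigma)\le\int_J\eta\int\rho\zeta^3+\frac{C\delta}h\le\frac Ch\Big(\int_J\eta\int\zeta^2p(\rho)+\delta\Big).
\end{equation}
Next take $\varphi=\zeta\psi$ with $\psi:=\Bog[\zeta T(\rho)]$. On $J$ we have $\|\psi\|_{W^{1,q}}\le C\|\zeta T(\rho)\|_q\le CX^{1/q}$, and
\[
\Lambda[\varphi]=\int\zeta^2p(\rho)T(\rho)-\overline{\zeta T(\rho)}\int\zeta p(\rho)+\int\big(p(\rho)\nabla\zeta+\rho\zeta f\big)\cdot\psi .
\]
By \eqref{avg}, \eqref{dtb} and \eqref{pm},
\[
\int_J\eta\int\zeta^2p(\rho)T(\rho)\le\frac Ch\big(X^{1+1/q}+\delta X^{1/q}+\delta^2\big)\le\frac ChX^{1+1/q}.
\]
For $0<\tau\le1$ we have $p(\rho)\le a\tau^{\gamma-1}\rho+\tau^{-1}p(\rho)T(\rho)$. Insert this in \eqref{step1} with $\tau=X^{1/(\gamma q)}$, the case $X=0$ being trivial. With $\alpha:=(\gamma-1)/(\gamma q)$, we arrive at
\begin{equation}\label{iter}
m(\sigma)\le\frac C{(\sigma'-\sigma)^2}\big(m(\sigma')^{1+\alpha}+\delta\big).
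\end{equation}

We iterate in the manner of De Giorgi. Suppose that $m(R/2)^{1+\alpha}>\delta$. Then $m_j:=m(\frac R2(1+2^{-j}))$ satisfies $m_{j+1}\le C4^jm_j^{1+\alpha}$. If $C\eps^\alpha\le4^{-1/\alpha}$, induction gives $m_j\le4^{-j/\alpha}\eps$. So $m(R/2)=0$, a contradiction. Hence $m(R/2)^{1+\alpha}\le\delta$, and one more use of \eqref{iter} gives $m(R/4)\le C\delta$. By \eqref{pm}, the lemma holds with $B=B_{R/4}$.
\end{proof}

\begin{lemma}\label{lem:flux}
For every compact set $Q\subset\Cb$ of regular points there are $\eps,C>0$ such that
\[
\int_J\int_Q\rho|v|\le C\delta_J^2\quad\text{for every $\eps$-close }J .
\]
\end{lemma}
\begin{proof}
It suffices to treat a neighborhood of one regular point $x_0$. Choose a unit vector $n$ with $n\cdot\nabla F_*(x_0)>0$, pointing strictly into $\Ce$ if $x_0\in\partial\Ce$. For small $\ell>0$ the point $x_1:=x_0+\ell n$ is interior and regular. Let $B$ be the ball given for $x_1$ by Lemma \ref{lem:ball}, and put $\mathcal O:=\Ce\cap B_R(x_0)$. If first $\ell$, then $R<\ell/3$, and then $\eps$ are small enough, we have $B_{2R}(x_1)\subset B$ and
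\begin{equation}\label{cone}
x+sy\in\Ce,\quad f(t,x+sy)\cdot y\ge c\qquad\text{for }x\in\mathcal O,\ y\in B_R(\ell n),\ s\in[0,1],\ t\in J .
\end{equation}

We use a variant of the Bogovskii operator that moves mass only in the direction of the force. Fix $0\le\kappa\in C_0^\infty(B_R(\ell n))$ with integral one. For $g\ge0$ vanishing outside $\mathcal O$, put
\[
\mathfrak Ag(x):=\int_0^1\!\!\int_{\mathbb R^3}\kappa(y)\,y\,g(x-sy)\,dy\,ds,\qquad\mathfrak A_0g(x):=\int_0^1\!\!\int_{\mathbb R^3}\kappa(y)\,g(x-sy)\,dy\,ds .
\]
Then $\diver\mathfrak Ag=g-\kappa*g$, where $\kappa*g$ is supported in $B$ and bounded by $C\|g\|_2$. The operator $\mathfrak A$ is the convolution with $x\int_0^1\kappa(x/s)s^{-4}ds$. This kernel has compact support, is smooth away from the origin, and is homogeneous of degree $-2$ near it. So $\|\nabla\mathfrak Ag\|_s\le C\|g\|_s$ for $1<s<\infty$, by the Calder\'on--Zygmund theorem. By \eqref{cone}, $\mathfrak Ag$ vanishes outside $\Ce$ and $f\cdot\mathfrak Ag\ge c\,\mathfrak A_0g$.

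If $0\le g\le1$, we may use $\varphi=\mathfrak Ag$ in \eqref{avg}. Dropping the nonnegative term $\int p(\rho)g$ and applying Lemma \ref{lem:ball}, we find, with $\delta=\delta_J$,
\begin{equation}\label{pos}
\int_J\eta\int\rho\,\mathfrak A_0g\le C\delta\|g\|_2+C\delta^2 .
\end{equation}

Now let $0\le z\in W_0^{1,2}(\mathcal O)$, extended by zero. Since $z(x-y)=0$ for $x\in\mathcal O$ and $y\in B_R(\ell n)$, integration along segments gives $z\le C\mathfrak A_0|\nabla z|$. Write $|\nabla z|=g+g'$ with $g:=\min(|\nabla z|,1)$. Then $\|\mathfrak A_0g'\|_1\le\|g'\|_1\le\|\nabla z\|_2^2$. As $T(\rho)\le\min(\rho,C)$, \eqref{pos} yields
\[
\int_J\eta\int T(\rho)z\le C\big(\delta^2+\|\nabla z\|_2^2\big).
\]
By \eqref{ren}, the oscillation of $\int T(\rho)z$ on $J$ is at most $C\delta\|\nabla z\|_2$. Hence
\[
\int T(\rho(t))z\le C\big(\delta^2+\|\nabla z\|_2^2\big)\quad\text{for all $t\in J$ and all such $z$.}
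\]
We choose $z=\chi|v(t)|$, where $0\le\chi\in C_0^\infty(B_R(x_0))$ equals one near $x_0$. This gives $\int\chi T(\rho)|v|\le C(\delta^2+D)$. Finally, interpolation between $L^1$ and $L^{3/2}$ shows that
\[
\|\rho-T(\rho)\|_{6/5}^2\le C\|\rho-T(\rho)\|_1\le CY ,
\]
so that $\int(\rho-T(\rho))|v|\le CY$. Add the two estimates and integrate over $J$.
\end{proof}

Lemma \ref{lem:flux} prevents the pools from exchanging mass in the limit. This has the following consequence.

\begin{lemma}\label{lem:rigid}
If $\Omega\ne\{\st_*\}$, there are states $(\rho_1,M_1)\in\Omega\setminus\{\st_*\}$, arbitrarily close to $\st_*$, such that
\begin{equation}\label{rigid}
H(\rho_1|\rho_*)\le|M_1-M_*|^2/A_1 .
\end{equation}
\end{lemma}
\begin{proof}
\emph{Step 1: a conserved quantity.} Since $\varpi_*\ne0$, the function $F_*$ is strictly subharmonic, and $\nabla F_*$ vanishes only where $F_*=0$. By Proposition \ref{prop:pools}, each pool of $\rho_*$ contains a local maximum point of $F_*$ on $\Cb$. This point lies on $\partial\Ce$, so the pool contains a whole component of the critical set of $F_*|_{\partial\Ce}$. There are therefore finitely many pools.

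Let $\Sigma$ be the finite set formed by their levels, the critical values of $F_*|_{\partial\Ce}$, and $0$. Choose $\eps_0>0$ such that distinct elements of $\Sigma$ differ by at least $3\eps_0$. Take a smooth function $\vartheta$ with $\vartheta=k$ on $[k-\eps_0,k+\eps_0]$ for each $k\in\Sigma$, and put $\Psi:=\vartheta(\lev_*)$. The continuous function $\lev_*$ takes values in $\Sigma$ on $\supp\rho_*$ and equals $F_*$ where $\rho_*=0$. Hence $\Psi$ is smooth, $\Psi=\lev_*$ on $\supp\rho_*$, and $\nabla\Psi$ is supported in
\[
Q:=\{x\in\Cb:\dist(\lev_*(x),\Sigma)\ge\eps_0\},
\]
which is a compact set of regular points.

Since $\Omega\ne\{\st_*\}$, for every small $\eps>0$ there are times $t_n<t_n'$ with $t_n\to\infty$, $\Delta(t_n)\to0$, $\Delta\le\eps$ on $[t_n,t_n']$ and $\Delta(t_n')=\eps$. Split $[t_n,t_n']$ into unit intervals and a shorter remainder. For large $n$, Lemma \ref{lem:flux} gives
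\[
\Big|\int\Psi\big(\rho(t_n')-\rho(t_n)\big)\Big|\le C\int_{t_n}^{t_n'}\!\!\int_Q\rho|v|\le C\int_{t_n}^\infty Y+C\Big(\int_{t_n}^\infty D\Big)^{1/2}\longrightarrow0 .
\]
A subsequence of $\st(t_n')$ thus converges to a state $(\rho_1,M_1)\in\Omega$ with
\begin{equation}\label{cons}
\|\rho_1-\rho_*\|_1+|M_1-M_*|=\eps,\qquad\int\Psi(\rho_1-\rho_*)=0 .
\end{equation}

\emph{Step 2: the support of $\rho_1$.} Put $\nu:=|U_1-U_*|_{\rho_1}$. As $\eps\to0$ we have $\nu\to0$. Also $\rho_1\to\rho_*$ uniformly, because by \eqref{steady} the pressures of the states in $\Omega$ are equi-Lipschitz. Clearly $\|F_1-F_*\|_{C^1(\Cb)}\le C\nu$. By \eqref{loj} and compactness, $\dist(F_*,\Sigma)$ is bounded on $\partial\Ce$ by a multiple of the length of the tangential gradient of $F_*$. So there is $C_1$ such that
\begin{equation}\label{crit}
|F_1-F_*|\le C_1\nu\ \text{ on }\Cb,\qquad\dist(F_*,\Sigma)\le C_1\nu\ \text{ at the critical points of }F_1|_{\partial\Ce}.
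\end{equation}

Let $k<k'$ be consecutive elements of $\Sigma$. We claim that, for small $\eps$, there is no $x\in\Cb$ with
\begin{equation}\label{claim}
\rho_1(x)>0,\qquad\rho_*(x)=0,\qquad k+3C_1\nu<F_*(x)<k'-\eps_0 .
\end{equation}
Suppose there is one. Let $\mathcal Z$ be the component containing $x$ of the set $\{F_1>F_1(x)-\tau\}\subset\Cb$. For small $\tau>0$, $\mathcal Z$ lies in a pool of $\rho_1$, and $F_*>k$ on $\mathcal Z$. The function $F_1$ attains its maximum over $\mathcal Z$ at a critical point $y$ of $F_1|_{\partial\Ce}$. Since $F_*(y)\ge F_*(x)-2C_1\nu>k+C_1\nu$, \eqref{crit} forces $F_*(y)\ge k'-C_1\nu$. By connectedness there is $x'\in\mathcal Z$ with $F_*(x')=k'-\eps_0/2$. There
\[
P'(\rho_1(x'))\ge F_1(x')-F_1(x)\ge\eps_0/2-2C_1\nu .
\]
By uniform convergence, $x'$ then belongs to a pool of $\rho_*$. The level of this pool is an element of $\Sigma$ smaller than $k'$, so it is at most $k$. The pool therefore contains $\mathcal Z$, and $\rho_*(x)>0$. This contradiction proves the claim.

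\emph{Step 3: conclusion.} The range of $F_*$ on $\Cb$ lies between $0$ and $\max F_*$, both of which belong to $\Sigma$. Where $\rho_*=0$ and $k'-\eps_0\le F_*\le k'$ for some $k'\in\Sigma$, we have $\lev_*\le\Psi$. Hence, since \eqref{claim} is impossible,
\[
(\lev_*-\Psi)\rho_1\le3C_1\nu\,\rho_1\mathbf 1_{\mathcal A},\qquad\mathcal A:=\{\rho_*=0,\ \dist(F_*,\Sigma)\le3C_1\nu\}.
\]
As $F_*$ is a multiple of the squared distance from a line, $|\mathcal A|\le C\nu$. On $\mathcal A$ the integrand of $H(\rho_1|\rho_*)$ is $P(\rho_1)$. By \eqref{cons} and Young's inequality, with $\gamma'=\gamma/(\gamma-1)$,
\[
\int\lev_*(\rho_1-\rho_*)=\int(\lev_*-\Psi)\rho_1\le\frac12H(\rho_1|\rho_*)+C\nu^{1+\gamma'}\le\frac12H(\rho_1|\rho_*)+\frac12\nu^2
\]
for small $\eps$. We insert this in \eqref{id}, taking $\st_*$ as the reference state. The left side vanishes by Theorem \ref{th:omega}. Moreover $M_*=A_*\varpi_*$ with $A_*\ge A_1$, and $|M_1|=|M_*|$, so that
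\[
(M_1-M_*)\cdot\varpi_*=-\frac{|M_1-M_*|^2}{2A_*}.
\]
This proves \eqref{rigid}.
\end{proof}

\begin{theorem}\label{th:vac}
Let $\partial\Ce$ be real-analytic. Then $\Omega$ is a single point if and only if $M(t)$ converges as $t\to\infty$. This is always the case if $\gamma\le2$ and
\begin{equation}\label{heavy}
\min(A_2-A_1,\,A_3-A_2)>\mF d^2+\Ma\,\sqrt{2A_1\mF d^2}.
\end{equation}
\end{theorem}
\begin{proof}
The case $M_0=0$ is covered by Proposition \ref{prop:pools} and Theorem \ref{th:novac}. Let $M_0>0$ and suppose that $\Omega$ is not a single point. The states given by Lemma \ref{lem:rigid} have $M_1\ne M_*$, since otherwise \eqref{rigid} would also give $\rho_1=\rho_*$. So $M(t)$ does not converge, which proves the first assertion.

Assume in addition $\gamma\le2$ and \eqref{heavy}. Put $j:=\int(\rho_*-\rho_1)_+=\int(\rho_1-\rho_*)_+$. Since $P''$ is nonincreasing, the integrand of $H(\rho_1|\rho_*)$ is at least $\frac12a\gamma\rho_*^{\gamma-2}(\rho_*-\rho_1)^2$ where $\rho_1<\rho_*$. The inequalities of Schwarz and Jensen then give
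\begin{equation}\label{pinsker}
j^2\le\frac{2H(\rho_1|\rho_*)}{a\gamma}\int_{\{\rho_*>0\}}\rho_*^{2-\gamma}\le\frac{2\mF}{p'(\bar\rho)}\,H(\rho_1|\rho_*).
\end{equation}
Using the center of mass of one state as a competitor in \eqref{inertia} for the other, we see that $I(\rho_1)-I(\rho_*)$ has norm at most $d^2j$. By \eqref{inertia} again, the eigenvalues of $I(\rho_1)$ differ from one another by at least
\[
\Gamma:=\min(A_2-A_1,\,A_3-A_2)-\mF d^2>0 .
\]
Now $M_1$ is an eigenvector of $I(\rho_1)$, and its eigenvalue tends to $A_*$ as $(\rho_1,M_1)\to\st_*$. Project the identity
\[
\big(I(\rho_1)-A_*\mathbf 1\big)M_*=\big(I(\rho_1)-I(\rho_*)\big)M_*
\]
on the plane orthogonal to $M_1$. This gives $|M_1-M_*|\le(1+o(1))M_0d^2j/\Gamma$. Combining it with \eqref{pinsker} and \eqref{rigid}, we obtain
\[
|M_1-M_*|^2\le(1+o(1))\,\frac{2A_1\mF d^2\,\Ma^2}{\Gamma^2}\,|M_1-M_*|^2 .
\]
By \eqref{heavy} the fraction is less than one, which contradicts $M_1\ne M_*$.
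\end{proof}

Condition \eqref{heavy} does not exclude vacuum and does not limit the number of pools. For a body with distinct principal moments and any given Mach number, it holds as soon as the gas is light enough.

\subsection{The main result}

We can now put together what has been proved.

\begin{theorem}\label{th:main}
Let $\Ce$ be a bounded Lipschitz domain, and let $(\rho,v,\omega,\xi)$ be any weak solution in the sense of Definition \ref{def:weak}. Then the solution approaches the set of permanent rotations, in the sense of Theorem \ref{th:omega}. Suppose, in addition, that one of the following holds:
\begin{itemize}
\item[{\rm(a)}] $\Ma^2\le2/(\gamma-1)$ or, more generally, one state in $\Omega$ is free of vacuum;
\item[{\rm(b)}] $\partial\Ce$ is real-analytic, $\gamma\le2$, and \eqref{heavy} is satisfied;
\item[{\rm(c)}] $\Ce$ is a ball, and $\IB$ lies outside a null set determined by $\Ce,\mB,\mF,a,\gamma,M_0$.
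\end{itemize}
Then there is a steady state $(\rho_*,M_*)$ such that
\[
\lim_{t\to\infty}\Big(\|\rho(t)-\rho_*\|_\gamma+\|\sqrt\rho\,v(t)\|_2+|\omega(t)-\varpi_*|+|\xi(t)-\xi_{U_*}|\Big)=0 .
\]
The terminal motion is thus a uniform rotation about a central axis of inertia parallel to the angular momentum. In case {\rm(a)} the rate \eqref{rate} holds.
\end{theorem}
\begin{proof}
By Theorem \ref{th:omega} and \eqref{kin}, it suffices to show that $\Omega$ is a single point. In case (a), which includes $M_0=0$, this follows from Proposition \ref{prop:pools} and Theorem \ref{th:novac}. In case (b) it is Theorem \ref{th:vac}. In case (c), $\Omega$ is connected and, by Proposition \ref{prop:ball}, at most countable.
\end{proof}

\begin{remark}
The limit densities of the strong solutions of \cite[Theorem 2]{GMN} are bounded below by $\bar\rho/2$; see \cite[Lemma 7]{GMN}. So case (a) always applies to them. Theorem 4 of \cite{GMN} therefore holds for every $a>0$, whether or not the eigenvalues of $I(\bar\rho)$ are distinct, and with the rate \eqref{rate}.
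\end{remark}

\begin{remark}\label{rem:open}
We have neither proved nor disproved that $\Omega$ is a single point for every weak solution. A counterexample would need $\Ma^2>2/(\gamma-1)$ and vacuum in all of its limit states. In an analytic cavity, its axis would also have to drift forever along a continuum of axes of permanent rotation. The simplest case left open is a body of revolution spinning very fast about a transverse axis.
\end{remark}

\end{document}
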